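\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dft}{def}

\title[Locality of optimal plasticity and hypergraph sampling lemma]{Non-exchangeable mean-field theory for optimized weights: locality of optimal plasticity and hypergraph sampling lemma}
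\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large particle systems whose states and interaction weights are steered by a planner who observes the whole network. We prove that the optimal value converges to the best value achieved by local plasticity rules, with no convexity assumption and no regularity in the labels. The rate is algebraic without noise. With noise it is a power of $1/\log N$, and an example shows that a logarithmic rate is unavoidable. The upper bounds rest on a quantitative Aldous--Hoover theorem for finite arrays which preserves prescribed latent variables and the flow of information. This theorem also gives a polynomial sampling lemma for hypergraphs of every order: the optimum of any bounded local payoff over colorings of $r$-element sets is estimated from $N$ sampled vertices at rate $N^{-1/2^{r+1}}$. The best exponent is at most $2^{-r}$, and for colorings of pairs it equals $1/4$.
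\end{abstract}

\maketitle
\tableofcontents

\section{Overview}

\subsection{From prescribed to optimized plasticity}

In a particle system with adaptive weights, an agent stays correlated with its own connections however large the population is. Zhou \cite{Zhou} showed that the right substitute for chaos is \emph{dissociatedness}: disjoint groups of agents, together with their internal weights, become independent. The limit is then an array of Aldous--Hoover type \cite{Aldous,Kallenberg}, and the sampling lemmas of graphon theory relate it to the finite network.

That theory takes as given a local rule, in which the weight of a pair reacts only to its two endpoints. When weights are trained or designed, locality is a question and cannot be assumed. A planner may use every label and every trajectory to set each of the $N^2$ weights. Does such a planner do better than the best local rule, and by how much?

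The static form of this question is a sampling problem. The cut norm of a graphon is an optimum over decisions on vertices. The cut norm of a hypergraph is an optimum over decisions on pairs, triples, and so on. Sampling theory in this higher-order regime is one of the open directions of \cite[Section~2.5.2]{Zhou}. We treat both questions by one method.

\subsection{A prototypical model}

Agent $i\in[N]$ has a label $\xi_i$, a Brownian motion $B_i$ and a state $X_i\in\R^d$. Each ordered pair has a weight $W_{i,j}\in\R^d$. The labels are independent and uniform on $[0,1]$. Starting from $X_i(0)=\mathsf X_0(\xi_i)$ and $W_{i,j}(0)=\mathsf W_0(\xi_i,\xi_j)$, the system evolves by
\begin{equation}\label{eqn:system}
\begin{aligned}
\rd X_i&=\mu(t,\xi_i,X_i,u_i)\,\rd t+\nu\,\rd B_i+\frac1N\sum_{j\ne i}\sigma(t,\xi_i,\xi_j,X_i,X_j,W_{i,j})\,\rd t,\\
\rd W_{i,j}&=\alpha(t,\xi_i,\xi_j,X_i,X_j,W_{i,j},u_{i,j})\,\rd t.
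\end{aligned}
\end{equation}
The controls $u_i(t),u_{i,j}(t)\in[-1,1]^d$ may depend on all labels and on the past of all Brownian motions. The optimal value is
\[
\mathcal V_N\coloneqq\sup_u\E[\mathcal R_N],\qquad
\mathcal R_N\coloneqq\frac1{N(N-1)}\sum_{i\ne j}g\big(\xi_i,\xi_j,X_i(T),X_j(T),W_{i,j}(T)\big).
\]
Running costs can be stored in extra coordinates of the states and weights.

\subsection{Locality of optimal plasticity}

In a \emph{local plasticity rule}, $u_i$ uses only the label and past noise of $i$, and $u_{i,j}$ only those of $i$ and $j$; private randomization is allowed. Each such rule defines a dissociated McKean--Vlasov system (Section~\ref{subsec:limit}). Let $\mathcal V$ be the supremum of its reward over all such rules.

\begin{thm}[Locality of Optimal Plasticity]\label{thm:control}
Suppose the coefficients are bounded and Lipschitz as in Assumption~\ref{assu}. Then for all $N\ge2$,
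\[
-\frac C{\sqrt N}\le\mathcal V_N-\mathcal V\le\frac C{(\log N)^{1/5}}.
\]
If $\nu=0$, the upper bound improves to $CN^{-1/(8(d+6))}$. The constant depends only on $T$, $d$ and the bounds in Assumption~\ref{assu}.
\end{thm}

Classical mean-field control problems with Lipschitz data converge at an algebraic rate. Control of the weights is different.

\begin{thm}[Logarithmic Barrier]\label{thm:barrier}
There are coefficients satisfying Assumption~\ref{assu}, independent of $N$, and constants $a,c>0$ such that
\[
\mathcal V_N-\mathcal V\ge c(\log N)^{-a}\qquad\text{for all }N\ge2.
\]
\end{thm}

The logarithm in \cite{Zhou} measures the cost of approximating an entire network in the cut distance. Theorem~\ref{thm:barrier} concerns a single number, and no choice of metric is involved.

\subsection{From global strategies to dissociated arrays}

Theorem~\ref{thm:control} comes from a statement about arrays in which no dynamics appears. There are $S$ rounds. A \emph{latent array} consists of independent variables $\xi_e^s$, indexed by $s\in[S]$ and by the nonempty finite sets $e\subset\N$. They take values in standard Borel spaces, and their laws depend only on $(s,|e|)$.

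\begin{defi}[Strategies and Local Rules]
A \emph{strategy of order $r$} on a finite set $V$, with $q\ge2$ colors, is a family of random variables $c_e^s\in[q]$, for $s\in[S]$ and $e\subseteq V$ with $0\le|e|\le r$, such that for each $s$ the array $\xi^s=(\xi^s_e)_{e\subseteq V}$ is independent of $(\xi^{<s},c^{<s})$. Its \emph{$k$-marginal} is the law of $(\xi_{\iota(e)},c_{\iota(e)})_{e\subseteq[k]}$, where $\iota:[k]\to V$ is an independent uniform injection.

A \emph{local rule} is a strategy of the form
\[
c_e^s=f^s_{|e|}\big((\xi^{\le s}_{e'},\eta_{e'})_{\emptyset\ne e'\subseteq e}\big).
\]
Here the $\eta_{e'}$ are i.i.d.\ uniform variables independent of $\xi$, and $f^s_{|e|}$ is measurable and does not depend on how $e$ is enumerated. In a \emph{mixture} of local rules, the functions also depend on one common independent variable $\eta_\emptyset$.
\end{defi}

A local rule produces a dissociated array on all of $\N$.

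\begin{thm}[Finite Aldous--Hoover Representation]\label{thm:AH}
Let $r\ge0$ and $k\le N$. For every strategy of order $r$ on $[N]$ there is a m{ixture} of local rules whose $k$-marginal is within $\eps$ in total variation of that of the strategy, in each of the following cases:
\begin{enumerate}
\item[(i)] $S=1$ and $\eps=C_r\sqrt{k^{r+1}\log q}\;N^{-1/2^{r+1}}$;
\item[(ii)] $S$ is arbitrary, $0<\eps<1$, and $N\ge(2kS\log_2q/\eps)^{C_rS^r}$.
\end{enumerate}
\end{thm}

The rule reads latent variables with \emph{exactly the prescribed law}. Sampling vertices with replacement gives the usual finite de Finetti theorem with error $k^2/N$. However, it replaces the latent law by an empirical one, so it does not produce an admissible rule.

\subsection{The hypergraph sampling lemma}

Let $S=1$, and let $J$ be a measurable $[-1,1]$-valued function of the latent variables and colors on subsets of $[k]$. Define
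\[
\val_N(J)\coloneqq\max_c\ \E_\iota\,J\big((\xi_{\iota(e)},c_{\iota(e)})_{e\subseteq[k]}\big),\qquad
\val(J)\coloneqq\sup_{\text{local rules}}\E J.
\]
The maximum is over all colorings of the subsets of $[N]$ of size at most $r$, so $\val_N$ is a function of the sample $\xi$. Put $\eps_{r,k,q}(N)\coloneqq\sup(\E\val_N(J)-\val(J))$, where the supremum is over $J$ and the latent laws. Let $\theta_r$ be the supremum of those $\theta$ for which $\eps_{r,k,q}(N)=O(N^{-\theta})$ for every $k$ and $q$.

\begin{thm}[Sampling Lemma of Order $r$]\label{thm:sampling}
For $r\ge1$ and $N\ge k$,
\begin{equation}\label{eqn:sampling}
\E\big|\val_N(J)-\val(J)\big|\le C_r\sqrt{k^{r+1}\log q}\;N^{-1/2^{r+1}}.
\end{equation}
The optimal exponents satisfy
\begin{equation}\label{eqn:exponents}
2^{-r-1}\le\theta_r\le2^{-r}\quad\text{for all }r\ge1,\qquad \theta_2=\frac14.
\end{equation}
\end{thm}

We record two consequences. For $\mathsf W:[0,1]^{r+1}\to[-1,1]$, the hypergraph cut norm is
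\[
\|\mathsf W\|_{\square,r}\coloneqq\sup_{f_i:[0,1]^r\to\{0,1\}}\Big|\int\mathsf W(x)\prod_{i=1}^{r+1}f_i\big((x_j)_{j\ne i}\big)\,\rd x\Big|.
\]
Let $\mathsf W_{[\xi]}$ be the array sampled at $\xi_1,\dots,\xi_N$. Its norm is defined in the same way, by averaging over tuples of distinct indices. The distance between two $r$-uniform hypergraphs on a vertex set is the fraction of $r$-sets on which they differ.

\begin{cor}\label{cor}
{\rm(a)} We have $\E\big|\|\mathsf W_{[\xi]}\|_{\square,r}-\|\mathsf W\|_{\square,r}\big|\le C_rN^{-1/2^{r+1}}$. For $r=2$ the bound improves to $N^{-1/4+o(1)}$.

{\rm(b)} Suppose that a test on $k$ random vertices accepts every $r$-uniform hypergraph with a property $\mathcal P$ with probability at least $2/3$, and every one at distance at least $\eps$ from $\mathcal P$ with probability at most $1/3$. Then for every $\rho\geq0$, a sample of $(2k/\eps)^{C_r}$ vertices distinguishes $\dist(\cdot,\mathcal P)\le\rho$ from $\dist(\cdot,\mathcal P)\ge\rho+3\eps$ with probability at least $2/3$.
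\end{cor}

\subsection{Organization of the article}

Section~\ref{sec:discussion} compares the results with earlier work, and Section~\ref{sec:setup} specifies the control problems. Section~\ref{sec:proofs} proves Theorems~\ref{thm:AH}, \ref{thm:control} and~\ref{thm:barrier}. Theorem~\ref{thm:sampling} and Corollary~\ref{cor} are proved in Appendix~\ref{app}.

\section{Discussion and Future Perspectives}\label{sec:discussion}

\subsection{Adaptive weights and mean-field control}

The theory of \cite{Zhou} has been extended to noisy weights \cite{FZ} and to nonlinear weight dynamics \cite{CP}. In these works the plasticity rule is prescribed and local. For exchangeable controlled particles, Lacker \cite{Lacker} proved convergence of the values by compactness. Algebraic rates without convexity were obtained in \cite{CDJS} and sharpened in \cite{DDJ,Munoz}.

Closest to Theorem~\ref{thm:control} are the convergence results of Djete \cite{Djete} for controlled interactions and of Miller and Su \cite{MSu} for graphon control. We know of no earlier rate for fully informed control of weights that carry their own state. By Theorem~\ref{thm:barrier}, the algebraic theory does not extend to this setting.

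\subsection{Sampling lemmas and their orders}

For $r=1$, \eqref{eqn:sampling} has the exponent $1/4$ of the classical First Sampling Lemma \cite{AFKK,BCLSV}, which is the version used in \cite{Zhou}. The optimal exponent $\theta_1=1/2$ was found very recently \cite{BW,BK,He}, and polynomial dependence on $k$ and $\log q$ for $r=1$ is due to \cite{BCCFM}. We claim nothing new for $r=1$. By \eqref{eqn:exponents}, the square-root law fails as soon as pairs are colored.

For $r\ge2$, the quantities $\val(J)$ belong to the theory of nondeterministic testing of Lov\'asz and Vesztergombi \cite{LV}. The best general bounds known to us are those of Karpinski and Mark\'o \cite{KM}, which are towers of exponentials of height linear in $r$; that paper also treats sampled hypergraph cut norms. Corollary~\ref{cor}(b) is a polynomial form of the Fischer--Newman theorem \cite{FN}. For graphs, a doubly exponential bound is given in \cite{GKS}. The hypergraph case was obtained from regularity in \cite{JKKO}.

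\subsection{Relation to entropy methods and interactive proofs}

That conditioning on a few coordinates removes correlations is the pinning lemma of \cite{Montanari,RT}; see \cite{BH} for its use in de Finetti theorems. Conditioning on a reserve of vertices, one order at a time, is also the scheme of the classical proofs of the Aldous--Hoover theorem \cite{Austin,Kallenberg}. Finite versions without prescribed latent variables appear in \cite{DTV}. Our proof adds two things. It tracks alphabet sizes, so that each order costs only one squaring. It also conditions on simulated futures, so that the resulting rule does not anticipate.

The lower bounds borrow from complexity theory. The example for Theorem~\ref{thm:barrier} runs on every edge a form of the sum-check protocol \cite{LFKN}, close to its use in \cite{CTY}. The proof that $\theta_r\le2^{-r}$ iterates the square-root protocol for the index problem \cite{CCMT}, using lifted parity-check codes \cite{GuoKS}. The proof that $\theta_2\ge1/4$ combines greedy insertion of a vertex, as in \cite{MS}, with chaining of mutual information, as in \cite{AAV}.

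\subsection{Future perspectives}

Three gaps remain. The powers of $\log N$ in Theorems~\ref{thm:control} and~\ref{thm:barrier} do not match. Our sampling lower bounds use general payoffs, so the cut norm itself may converge faster. Finally, for $r\ge3$ we determine $\theta_r$ only within a factor of two.

\begin{conj}
For every $r\ge1$, $\theta_r=2^{-r}$.
\end{conj}

\section{Rigorous Setup}\label{sec:setup}

\subsection{Assumptions and admissible controls}

\begin{assu}[Regularity of Coefficients]\label{assu}
The functions $\mu,\sigma,\alpha,g$ are measurable and bounded. They are Lipschitz in time, states, weights and controls, uniformly in the labels. The matrix $\nu$ is constant and may be degenerate. The maps $\mathsf X_0$ and $\mathsf W_0$ are measurable.
\end{assu}

The weights in \cite{Zhou} stay bounded on $[0,T]$, so that model is covered after a truncation. An admissible control is progressive for a filtration in which the labels are known at time $0$ and $(B_1,\dots,B_N)$ is a Brownian motion. Since the noise is additive, \eqref{eqn:system} is solved path by path. Thus $\mathcal R_N$ is a bounded measurable function of the labels, the Brownian paths and the control paths.

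\subsection{Local plasticity rules and the limit system}\label{subsec:limit}

Let $\eta_i$ and $\eta_{\{i,j\}}$ be further independent uniform variables, and put $z_i=(\xi_i,\eta_i,B_i)$. A local plasticity rule is a pair of measurable maps
\[
u_i(t)=\mathsf u(t,z_i),\qquad u_{i,j}(t)=\mathsf v(t,z_i,z_j,\eta_{\{i,j\}}),
\]
which use the Brownian paths only up to time $t$. The associated limit system is \eqref{eqn:system} with the interaction sum replaced by
\[
\E\big[\sigma(t,\xi_i,\xi_j,\overline X_i,\overline X_j,\overline W_{i,j})\,\big|\,z_i\big],\qquad j\ne i.
\]
Its unknowns are functions $\overline X_i=\overline{\mathsf X}(t,z_i)$ and $\overline W_{i,j}=\overline{\mathsf W}(t,z_i,z_j,\eta_{\{i,j\}})$. After subtracting the initial data and the noise, this is an integral equation whose right-hand side is bounded and Lipschitz in $L^1\times L^1$. It therefore has a unique solution. We set
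\[
\mathcal J(\mathsf u,\mathsf v)\coloneqq\E\,g\big(\xi_1,\xi_2,\overline X_1(T),\overline X_2(T),\overline W_{1,2}(T)\big),\qquad
\mathcal V\coloneqq\sup_{\mathsf u,\mathsf v}\mathcal J(\mathsf u,\mathsf v).
\]

\subsection{Conventions}\label{subsec:conventions}

Colors are attached to unordered sets. Decisions on the ordered tuples with support $e$ are stored as a single color of $e$, by enumerating $e$ in the order of its labels in $[0,1]$. This replaces $q$ by $q^{r!}$. A strategy is \emph{exchangeable} if the joint law of $(\xi,c)$ is invariant under permutations of $V$. Entropy and mutual information are denoted by $H$ and $I$.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of the finite representation (Theorem~\ref{thm:AH})}

In this subsection the empty set may also carry latent variables, and the color alphabets may depend on $(s,|e|)$. We write $L_j$ for an upper bound on the logarithm of the number of possible color histories $(c^s_e)_{s\in[S]}$ of a $j$-set. The following lemma removes the last colors of top order, at the price of larger alphabets in lower orders.

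\begin{lem}[Elimination]\label{lem:elim}
Let $(\xi,c)$ be an exchangeable strategy of order $r\le k$ on $V$, in which $r$-sets have no colors after round $s$. Let $n\ge1$ be an integer with $|V|\ge(n+1)k$. There is an exchangeable strategy $(\tilde\xi,\tilde c)$ on a set $\tilde V\subseteq V$, with $|\tilde V|\ge|V|-nk$, which has the following properties.
\begin{enumerate}
\item[(a)] In every round $a$, the variable $\tilde\xi^a_f$ consists of $\xi^a_f$ and further independent variables. The $r$-sets keep their colors from the rounds before $s$ and have no others. For $|f|=j<r$, the color $\tilde c^a_f$ contains $c^a_f$, and
\begin{equation}\label{eqn:sizes}
\tilde L_j\le n\sum_{i=0}^{r-j}(nk)^iL_{j+i}.
\end{equation}
If $s=S$, the first factor $n$ can be omitted.
\item[(b)] There is a probability kernel $\kappa$ with the following property. Let $K\subseteq\tilde V$ have $k$ elements. Given $(\tilde\xi,\tilde c)|_K$, draw the missing colors $c_e^s$, $e\in\binom Kr$, independently from
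\[
\kappa\big(\,\cdot\,\big|\,(\tilde\xi_f^{\le s},\tilde c_f^{\le s})_{f\subseteq e}\big),
\]
with $e$ enumerated increasingly. The resulting law of the original variables on $K$ is within $\sqrt{k^rL_r/n}$ in total variation of their true law.
\end{enumerate}
\end{lem}

\begin{proof}
Call the variables of rounds at most $s$ the \emph{past}, and the others the \emph{future}. Given the whole past, draw $n$ independent futures from the conditional law of the future. The enlarged family is exchangeable, and the past together with any one future has the law of the original strategy. The latent variables of a future are independent of the past, by the definition of a strategy.

\textit{Step 1: Choice of the reserve.}
For an $r$-set $e$ and a set $P\subseteq V\setminus e$, let $\mathcal G(e,P,l)$ be generated by all variables on subsets of $e\cup P$, in the past and in the first $l$ futures, with the single exception of $c_e^s$. By exchangeability,
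\[
H_l\coloneqq H\big(c_e^s\,\big|\,\mathcal G(e,P,l)\big),\qquad |P|=lk,
\]
depends only on $l\in\{0,\dots,n\}$. It is nonincreasing and lies in $[0,L_r]$. Fix $l<n$ with $H_l-H_{l+1}\le L_r/n$, fix $P$ of size $lk$, and put $\tilde V=V\setminus P$. We regard future number $l+1$ as the true future and the first $l$ as simulations.

\textit{Step 2: The new strategy.}
Let $f\subseteq\tilde V$. In each round $a\le s$, attach to $f$ all latent variables and colors of round $a$ on the sets $f\cup p$, $p\subseteq P$. In round $s$, attach to $f$ also all variables on these sets in the $l$ simulations. In later rounds, attach to $f$ only its own variables from the true future. Finally, delete $c_e^s$ for every $r$-set $e\subseteq\tilde V$. Latent variables go into $\tilde\xi$, and colors into $\tilde c$.

Different pairs $(f,a)$ receive disjoint families of independent latent variables, so $\tilde\xi$ is a latent array. For $a\le s$, the array $\tilde\xi^a$ is independent of the earlier rounds, because the simulated latent variables are independent of the whole past. For $a>s$ the same holds, because the true future is conditionally independent of the simulations given the past. Hence $(\tilde\xi,\tilde c)$ is a strategy, and it is exchangeable on $\tilde V$.

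An $r$-set receives no new color: larger sets have no colors, and $r$-sets have none in any future. A $j$-set receives the colors of at most $(nk)^i$ sets of size $j+i$, each in at most $l+1\le n$ versions. This proves (a).

\textit{Step 3: The entropy estimate.}
For an $r$-set $e\subseteq\tilde V$, the variables $(\tilde\xi_f^{\le s},\tilde c_f^{\le s})_{f\subseteq e}$ generate $\mathcal G(e,P,l)$. Let $\kappa$ be the conditional law of $c_e^s$ given these variables. By exchangeability it is the same for all $e$. Put $Y=(\tilde\xi,\tilde c)|_K$. The relative entropy of the true law of $(Y,(c_e^s)_{e\in\binom Kr})$ with respect to the resampled law equals
\[
\sum_eH\big(c_e^s\,\big|\,\mathcal G(e,P,l)\big)-H\big((c_e^s)_e\,\big|\,Y\big)
\le\sum_e\Big(H_l-H\big(c_e^s\,\big|\,Y,(c^s_{e'})_{e'\ne e}\big)\Big).
\]
For each $e$, choose $P'\supseteq P\cup(K\setminus e)$ of size $(l+1)k$ and disjoint from $e$. The variables in the last conditioning are $\mathcal G(e,P',l+1)$-measurable. So each term is at most $H_l-H_{l+1}\le L_r/n$, and Pinsker's inequality gives (b).
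\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AH}]
After changing $C_r$, we may assume $k\ge r$. Relabeling the vertices at random makes the strategy exchangeable without changing its $k$-marginal. Apply Lemma~\ref{lem:elim} at order $r$ for $s=S,\dots,1$, then at order $r-1$, and so on down to order $0$. After these $(r+1)S$ steps only independent latent variables remain.

Now restore the colors on a $k$-set in the reverse order, using the kernels $\kappa$. A probability kernel contracts total variation, so the errors add up. Each restored color of a set $e$ in round $s$ depends only on variables of rounds at most $s$ on subsets of $e$, and on fresh randomness attached to $e$. Encode in $\eta_f$ all additional latent variables and all fresh randomness of $f$, including the case $f=\emptyset$.

This gives a mixture of local rules, except that sets are enumerated increasingly. Enumerate them instead by independent uniform tags included in the $\eta_{\{i\}}$. This averages the law over the permutations of $[k]$, which does not increase its distance to the exchangeable target. It remains to count vertices. We make the error of each step at most $\delta\le1$.

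\textit{Case (i).}
Let $A=k^{r+1}/\delta^2$. Suppose that the current order is $\rho$, and that $L_j\le L\Theta^{\rho-j}$ with $L\ge1$ and $\Theta\le AL$. Initially this holds with $L=\log_2q$ and $\Theta=1$. Take $n=\lceil k^rL/\delta^2\rceil$, so that $nk\le2AL$. By \eqref{eqn:sizes} without its first factor,
\[
\tilde L_j\le L(nk+\Theta)^{\rho-j}\le L(3AL)^{\rho-j}.
\]
The hypothesis thus holds at order $\rho-1$ with $\tilde L=3AL^2$ and $\tilde\Theta=3AL$. In particular $3A\tilde L=(3AL)^2$. All $r+1$ steps are therefore possible if
\[
N\ge(r+2)(3A\log_2q)^{2^r}.
\]
Solving for $\delta$ gives (i). If the solution exceeds $1$, the claim is trivial.

\textit{Case (ii).}
Let $\delta=\eps/((r+1)S)$. When an order is started, let $M$ be an integer at least as large as $2$, $k$, $1/\delta$ and all $L_j$. The top alphabet does not grow, so $n=M^{r+3}$ works in all $S$ steps at this order. By \eqref{eqn:sizes}, each step multiplies $\max_jL_j$ by at most $M^{C_r}$. The next order can thus be started with $M^{C_rS}$ in place of $M$. Initially $M\le C_rkS\log_2q/\eps$, and this replacement is made $r$ times. The total number of vertices needed is at most $(2kS\log_2q/\eps)^{C_rS^r}$.
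\end{proof}

\subsection{Proof of locality (Theorem~\ref{thm:control})}

\begin{proof}
\textit{Step 1: Small subsystems.}
Let $2\le k\le N$. Given any admissible control on $[N]$ and a uniform injection $\iota:[k]\to[N]$, run the $k$-agent system with the labels, noises and control paths selected by $\iota$. Denote its reward by $\mathcal R_k^\iota$. Denote by $\mathcal R_k^{\mathsf u,\mathsf v}$ the reward of the $k$-agent system under a local plasticity rule. We claim that
\begin{equation}\label{eqn:subsystem}
\big|\E\mathcal R_k^\iota-\E\mathcal R_N\big|\le\frac C{\sqrt k},\qquad
\big|\E\mathcal R_k^{\mathsf u,\mathsf v}-\mathcal J(\mathsf u,\mathsf v)\big|\le\frac C{\sqrt k}.
\end{equation}
This is the coupling argument of \cite[Theorem~1.2]{Zhou}. The processes $X_{\iota(i)},W_{\iota(i),\iota(j)}$ solve the $k$-agent equations up to a residual drift, the difference of the two interaction sums. Condition on the $N$-system and on $\iota(i)$. Up to $O(1/k)$, the residual is then the error in the mean of $k-1$ bounded terms sampled without replacement. Its expected norm is at most $C/\sqrt k$.

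Let $\Delta(t)$ be the expected discrepancy of one state plus that of one weight. By symmetry and the Lipschitz bounds, $\Delta(t)\le C\int_0^t(\Delta(t')+k^{-1/2})\,\rd t'$. Gr\"onwall's inequality gives the first estimate. For the second, use $\overline X_i,\overline W_{i,j}$ as reference processes: given $z_i$, the interaction terms are i.i.d.\ in $j$.

The second estimate with $k=N$ shows that $\mathcal V_N\ge\mathcal V-C/\sqrt N$.

\textit{Step 2: Finitely many decisions.}
Split $[0,T]$ into intervals $I_1,\dots,I_S$ of length $h=T/S$. Round positions to a grid of mesh $c/S$ and masses to a grid of mesh $cS^{-d-1}$. This gives a $1/S$-net of $\mathcal P([-1,1]^d)$ in the Wasserstein distance $W_1$, with at most $\exp(CS^{d+1})$ elements. Realize each element as the normalized occupation measure of a path $[0,h)\to[-1,1]^d$, and call this family of paths $\mathcal U$.

Replace each control $u$ by a control $\tilde u$ as follows. On $I_1$ it follows a fixed element of $\mathcal U$. On $I_{s+1}$ it follows an element whose occupation measure is closest to that of $u$ on $I_s$. Each piece of $\tilde u$ is known at the start of its interval.

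Let $F$ be $\mu$ or $\alpha$, and let $Z(t)$ collect its state and weight arguments along the original solution. We have $\E|Z(t)-Z(sh)|\le C\sqrt h$ on $I_s\cup I_{s+1}$. Freezing $(t,Z)$ at time $sh$ gives
\[
\E\Big|\int_{I_s}F(t,Z,u)\,\rd t-\int_{I_{s+1}}F(t,Z,\tilde u)\,\rd t\Big|\le Ch^{3/2}.
\]
Sum over $s$ and bound the end intervals by $Ch$. The original solution thus satisfies the integral equations for $\tilde u$ up to an expected error $C\sqrt h$ at each time. By Gr\"onwall's inequality, the expected reward changes by at most $C/\sqrt S$.

\textit{Step 3: Localization.}
The controls $\tilde u$ form a strategy of order $2$ with $S+1$ rounds and $q=|\mathcal U|^2$ colors. Indeed, let $\xi^1_{\{i\}}=\xi_i$, let $\xi^{s+1}_{\{i\}}$ be the increments of $B_i$ on $I_s$, and let $c^s$ be the pieces used on $I_s$. All other latent variables, and the colors of round $S+1$, are trivial. Every local rule for this array is a local plasticity rule.

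The $k$-agent reward is a bounded function of the variables in the $k$-marginal. Hence \eqref{eqn:subsystem} and Theorem~\ref{thm:AH}(ii) give
\begin{equation}\label{eqn:balance}
\mathcal V_N\le\mathcal V+C\big(S^{-1/2}+k^{-1/2}+\eps\big),
\end{equation}
provided $N\ge(CkS^{d+2}/\eps)^{CS^2}$. For large $N$, this allows $k=S=\lfloor(\log N)^{2/5}\rfloor$ and $\eps=S^{-1/2}$. Bounded $N$ is covered by enlarging $C$.

If $\nu=0$, regard all $S$ pieces of a control as one color, chosen in a single round whose latent variables are the labels. Then $\log q\le CS^{d+2}$. With $k=S$, Theorem~\ref{thm:AH}(i) gives \eqref{eqn:balance} with $\eps=CS^{(d+5)/2}N^{-1/8}$. Take $S=\lceil N^{1/(4(d+6))}\rceil$.
\end{proof}

\subsection{Proof of the logarithmic barrier (Theorem~\ref{thm:barrier})}

Each label will consist of an address $p\in\{0,1\}^S$ and a bit $\omega$. When $N\ll2^S$, the sampled bits are nearly a function $A$ of the addresses. In the full population no such function exists. The pair $(i,j)$ is rewarded for proving that $A(p^i)=\omega^i$, and the Brownian motion of $j$ supplies the random challenges.

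\begin{proof}
\textit{Step 1: The system at one scale.}
Fix $S\ge2$ and a prime $Q\in[100S,200S]$. Let the label $(p,\omega)$ be uniform on $\{0,1\}^S\times\{0,1\}$. Take $T=1$ and $\sigma=0$. The state is $X_j=(B_j,b_j)$, with noise only in the first coordinate. The weight is $W_{i,j}=(D_{i,j},R_{i,j},E_{i,j})$. Everything starts from $0$, and unused coordinates are omitted.

Split $[0,1]$ into $S+1$ periods of length $h$. Let $a_s$ be a tent-shaped probability density on the first third of period $s$. Let $\chi_s$ be one on the final window $[t_s,t_s+\tau]$ of that period, where $\tau\le h/3$. Split $\R$ into cells of length $\sqrt h/Q$, numbered cyclically by $0,\dots,Q-1$. Let $y^j_s$ be the number of the cell containing $B_j(t_s)$.

A Gaussian variable of variance at least $h/3$, reduced modulo $\sqrt h$, has density at most $2/\sqrt h$. Consequently,
\begin{equation}\label{eqn:challenge}
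\Pb\big(y_s^j=v\,\big|\,\text{the history up to the end of the first third of period }s\big)\le 2/Q.
\end{equation}
Let $\phi:\R\to[0,Q-1]$ equal the cell number, except within distance $\rho$ of the cell boundaries, where it is interpolated linearly. Let $\mathcal E_j$ be the event that $\phi(B_j)=y_s^j$ throughout the $s$-th window for every $s\le S$. The density bound and the maximal inequality give
\[
\Pb(\mathcal E_j^c)\le S\big(8\rho Q/\sqrt h+\tau/\rho^2\big)\le0.01,
\]
if $\rho$ and $\tau$ are suitable fixed negative powers of $S$.

With scalar controls, the dynamics is $\dot b_j=Qa_{S+1}u_j$ and
\[
\dot D_{i,j}=Q\sum_{s\le S}a_su_{i,j},\qquad
\dot R_{i,j}=\sum_{s\le S}\chi_sD_{i,j}\big(\phi(B_j)-p^i_s\big),\qquad
\dot E_{i,j}=\sum_{s\le S}\chi_s\dist(D_{i,j},\Z).
\]
We always have $|D_{i,j}|\le SQ$, so truncating $D_{i,j}$ at this level makes the coefficients bounded. With $\psi(v)=(1-2\dist(v,Q\Z))_+$, the reward is
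\[
g=\psi(\omega^i+R_{i,j}-b_j)-\min(1,2QE_{i,j}).
\]
Let $D_s$ be the constant value of $D_{i,j}$ during the last two thirds of period $s$. On $\mathcal E_j$,
\[
R_{i,j}(1)=\sum_sD_s(y_s^j-p^i_s),\qquad E_{i,j}(1)=\sum_s\dist(D_s,\Z).
\]

\textit{Step 2: The planner earns at least $0.98$ if $N\le2^S/100$.}
At time $0$, choose $A:\{0,1\}^S\to\{0,1\}$ with $A(p^i)=\omega^i$ for every agent whose address is not shared. A given agent is of this kind with probability at least $0.99$. Extend $A$ to a multilinear polynomial over $\F_Q$. Using representatives in $\{0,\dots,Q-1\}$, steer the system to
\[
D_s=A(y^j_{<s},1,p^i_{>s})-A(y^j_{<s},0,p^i_{>s}),\qquad b_j(1)=A(y^j).
\]
These controls are admissible. They keep $E_{i,j}=0$, so $g\ge0$. Multilinearity and telescoping give
\[
A(p^i)+\sum_sD_s(y^j_s-p^i_s)\equiv A(y^j)\pmod Q.
\]
Hence $g=1$ with probability at least $0.98$.

\textit{Step 3: A local rule earns at most $0.52$.}
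Let $\widehat D_s$ be an integer nearest to $D_s$. On $\mathcal E_j$, rounding changes $R_{i,j}(1)$ by at most $QE_{i,j}(1)$. Since $\psi$ is $2$-Lipschitz with values in $[0,1]$,
\[
g\le\psi\Big(\omega^i+\sum_s\widehat D_s(y^j_s-p^i_s)-b_j(1)\Big)\qquad\text{on }\mathcal E_j.
\]
Under a local rule, $b_j(1)$ depends only on $z_j$. Pair the same agent $j$ with two agents labeled $(p,0)$ and $(p,1)$, where $p$ is uniform and independent of $z_j$. Mark the quantities of the second pair with a prime. Then $2\mathcal J=\E[g+g']$.

Consider the integers
\[
d_s=1+\sum_{l\le s}(\widehat D'_l-\widehat D_l)(y^j_l-p_l).
\]
If $d_{s-1}\not\equiv0\pmod Q$, then at most one value of $y_s^j$ makes $d_s\equiv0$. Both slopes are fixed in the first third of the period. By \eqref{eqn:challenge}, $\Pb(d_S\equiv0)\le2S/Q\le0.02$.

If $d_S\not\equiv0$, the two arguments of $\psi$ cannot both be at distance less than $1/2$ from $Q\Z$. Thus $g+g'\le1$ outside an event of probability at most $0.03$. Since $g+g'\le2$ always, we get $2\mathcal J\le1.03$.

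\textit{Step 4: One system for all $N$.}
All bounds and Lipschitz constants above are at most $\Lambda=S^C$, for a universal $C$. The dependence is triangular: $(D,b)$ is driven by $(t,u)$, and $(R,E)$ by $(t,B,D)$. Divide $(D,b)$ by $\Lambda$, divide $(R,E)$ by $\Lambda^2$, and divide $g$ by $\Lambda^3$. Assumption~\ref{assu} then holds uniformly in $S$.

Let the label also specify a community $m\ge1$, with probability $2^{-m}$. Within community $m$ use the rescaled system with $S=2^m$. Between communities put $\alpha=g=0$. The expected reward is a sum over communities, with weights $4^{-m}$. Because $\sigma=0$, a local rule earns exactly its limiting reward in each community, for every $N$.

Given $N$, take the least $m$ with $2^{2^m}\ge100N$, so that $S=2^m\le C\log N$. Start from any local rule and switch to the control of Step 2 in community $m$ only. The reward rises by at least $0.46\,S^{-2}\Lambda^{-3}\ge c(\log N)^{-a}$. Taking the supremum over local rules completes the proof.
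\end{proof}

\appendix

\section{Hypergraph Sampling Tools (Proof of Theorem~\ref{thm:sampling})}\label{app}

\subsection{The general bound and its consequences}

Applying a local rule on $[N]$ shows that $\E\val_N\ge\val$. An optimal coloring of the sample is a strategy with one round. Theorem~\ref{thm:AH}(i) therefore gives
\begin{equation}\label{eqn:bias}
\eps_{r,k,q}(N)\le C_r\sqrt{k^{r+1}\log q}\;N^{-1/2^{r+1}}\qquad(r\ge0).
\end{equation}
Group the variables $\xi_e$ according to $\max e$. Changing one group changes $\val_N$ by at most $2k/N$, so its variance is at most $4k^2/N$. This proves \eqref{eqn:sampling} and $\theta_r\ge2^{-r-1}$.

We also need finite populations. An \emph{instance} of order $r$ and arity $k$ on a finite set $V$ assigns to each $K\in\binom Vk$ a payoff $J_K\in[-1,1]$, a function of the colors of the subsets of $K$ of size at most $r$. For $U\subseteq V$, let $\opt(U)$ be the maximum over colorings of the average of $J_K$ over $K\subseteq U$.

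\begin{lem}[Finite Populations]\label{lem:finite}
Let $U$ be a uniform $m$-subset of $V$, with $m\ge k$. Let $\beta$ be the probability that $k$ independent uniform points of $V$ are distinct. Then
\[
0\le\E\opt(U)-\opt(V)\le\eps_{r,k,q}(m)/\beta,\qquad\operatorname{Var}\opt(U)\le4k^2/m.
\]
\end{lem}

\begin{proof}
Restricting an optimal coloring of $V$ gives the first inequality. Exchanging one vertex of $U$ changes $\opt(U)$ by at most $2k/m$, so the vertex exposure martingale gives the variance bound.

Take independent uniform labels $\xi_i\in V$. Let $J=J_{\{\xi_1,\dots,\xi_k\}}$ if the labels are distinct, and $J=0$ otherwise. Run a local rule on $V$, giving each vertex itself as its label. This produces a random coloring of $V$, whence $\val(J)\le\beta\opt(V)$.

Next, complete $\{\xi_1,\dots,\xi_m\}$ uniformly to an $m$-set $U$, and pull back an optimal coloring of $U$ to $[m]$. Given that $\xi_1,\dots,\xi_k$ are distinct, symmetry shows that $U$ is uniform and that these labels form a uniform $k$-subset of $U$. Hence $\E\val_m(J)\ge\beta\,\E\opt(U)$.
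\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Take $k=r+1$. Store the values of $f_1,\dots,f_{r+1}$ as colors, as in Section~\ref{subsec:conventions}, and store the sign in $c_\emptyset$. Then $\val_N=\|\mathsf W_{[\xi]}\|_{\square,r}$. Every choice of the $f_i$ is a local rule. Conversely, fixing the variables $(\eta_e)_{e\subseteq[k]}$ turns a local rule into such a choice. So $\val=\|\mathsf W\|_{\square,r}$. Apply Theorem~\ref{thm:sampling} and the variance bound for $\val_N$.

(b) Enlarge $k$ to at least $80r^2/\eps^2$. By Chebyshev's inequality, the density of any fixed $r$-graph on a random $k$-set is then within $\eps$ of its mean with probability at least $0.95$. Let $G$ be the input, and regard a $2$-coloring $c$ of the $r$-sets as another hypergraph. Let $J_K(c)$ be the probability that the test accepts $c|_K$ if $\dist(c|_K,G|_K)\le\rho+\eps$, and let $J_K(c)=0$ otherwise.

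If $\dist(G,\mathcal P)\le\rho$, then $\opt(V)\ge0.6$. If $\dist(G,\mathcal P)\ge\rho+3\eps$, then every $c$ is $\eps$-far from $\mathcal P$ or more than $(\rho+2\eps)$-far from $G$, so $\opt(V)\le1/3$. The number $\opt(U)$ is determined by $G|_U$. By Lemma~\ref{lem:finite} and \eqref{eqn:bias}, it separates the two cases when $|U|=k^{C_r}$. If $V$ is smaller than this, read all of $G$.
\end{proof}

\subsection{The bound $\theta_2\ge1/4$}

By \eqref{eqn:bias}, $\theta_0\ge1/2$. It therefore suffices to apply the next lemma with $r=1$ and then with $r=2$.

\begin{lem}[Insertion of a Vertex]
If $r\ge1$ and $0<\theta<\min(\theta_{r-1},1/2)$, then $\theta_r\ge\theta/r$.
\end{lem}

\begin{proof}
Constants may depend on $r,k,q,\theta$. We may assume that $k>r$ and that $J$ is invariant under permutations of $[k]$. Put $v_n=\E\val_n$, so that $v_n\to\val$ by \eqref{eqn:bias}. Choose $c$ uniformly among the optimal colorings of $[n]$. Then $(\xi,c)$ is exchangeable.

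For $k\le m\le n$ and $y>m$, consider the average payoff of the $k$-sets in $[m]\cup\{y\}$ that contain $y$. Let $\Phi_m(y)$ be its maximum over the colors of the sets containing $y$, with $c|_{[m]}$ kept fixed. Extending $c$ to the vertex $n+1$ gives
\begin{equation}\label{eqn:insertion}
v_n-v_{n+1}\le\frac k{n+1}\big(v_n-\E\Phi_n(n+1)\big).
\end{equation}
Using the colors of $c$ itself gives $v_n\le\E\Phi_m(n)$ for $m<n$.

Given $(\xi,c)$, the maximization that defines $\Phi_n(n+1)$ is an instance of order $r-1$ and arity $k-1$ on $[n]$. The one that defines $\Phi_{n-1}(n)$ is such an instance on $[n-1]$. By exchangeability, $[m]$ may be treated as a uniform subset in either case. Lemma~\ref{lem:finite} yields
\begin{equation}\label{eqn:links}
\|\Phi_m(n+1)-\Phi_n(n+1)\|_{L^2}+\|\Phi_m(n)-\Phi_{n-1}(n)\|_{L^2}\le Cm^{-\theta}.
\end{equation}

Put $\zeta_y=(\xi_{f\cup\{y\}})_{f\subseteq[m]}$. Let $P_m$ and $P'_m$ be the laws of $(\xi|_{[m]},c|_{[m]},\zeta_y)$ for $y=n$ and for $y=n+1$. The variables $\zeta_{m+1},\dots,\zeta_n$ are independent of each other and of $\xi|_{[m]}$. The variable $\zeta_{n+1}$ is independent of $(\xi|_{[m]},c)$. Hence, for $m\le n/2$,
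\[
\mathrm{KL}(P_m\,\|\,P'_m)=I\big(\zeta_n;c|_{[m]}\,\big|\,\xi|_{[m]}\big)\le\frac{H(c|_{[m]})}{n-m}\le\frac{Cm^r}n.
\]
We have $\int(\sqrt{\rd P_m}-\sqrt{\rd P_m'})^2\le\mathrm{KL}(P_m\,\|\,P'_m)$. By the Cauchy--Schwarz inequality, every bounded $F$ satisfies
\[
\Big|\int F\,\rd(P_m-P'_m)\Big|\le C\sqrt{m^r/n}\,\big(\|F\|_{L^2(P_m)}+\|F\|_{L^2(P'_m)}\big).
\]
For large $n$, choose $M=2^lk$ in $(n^{1/r}/4,n^{1/r}/2]$. Apply the last inequality to $F=\Phi_k$, and to $F=\Phi_m-\Phi_{m/2}$ for $m=2k,4k,\dots,M$. By \eqref{eqn:links} and $\theta<r/2$,
\[
\E\Phi_M(n)-\E\Phi_M(n+1)\le\frac C{\sqrt n}\sum_{m=k,2k,4k,\dots,M}m^{r/2-\theta}\le Cn^{-\theta/r}.
\]
Using \eqref{eqn:links} once more, $v_n-\E\Phi_n(n+1)\le Cn^{-\theta/r}$. Summing \eqref{eqn:insertion} over $n\ge N$ gives $v_N-\val\le CN^{-\theta/r}$.
\end{proof}

\subsection{The bound $\theta_r\le2^{-r}$}

Let $X$ be a finite set with the uniform measure, and let $\varphi:X\to[n]$ have fibers of equal size. For $u:X\to\F_2$, put
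\[
\dft(u)\coloneqq\min_{A:[n]\to\F_2}\Pb\big(u(x)\ne A(\varphi(x))\big).
\]
We construct payoffs which force $u$ to be constant on fibers.

\begin{defi}
A \emph{consistency test} of order $r$ and strength $\delta\le1$ for $\varphi$ consists of finite probability spaces $Y_1,\dots,Y_r$ and a payoff $G(x,y;u(x),c)\in[-1,1]$, where $y=(y_1,\dots,y_r)$. Here $c$ is a family of colors, one for each proper subfamily of $(x,y_1,\dots,y_r)$, and each color is a function of its subfamily. We require:
\begin{enumerate}
\item[(i)] if $\dft(u)=0$, there is $c$ with $\E_yG=0$ for every $x$;
\item[(ii)] $\E_{x,y}G\le-\delta\dft(u)$ for all $u$ and $c$.
\end{enumerate}
\end{defi}

Each $Y_i$ may be replaced by its product with another finite probability space. Property (ii) is preserved, as one sees by conditioning on the extra coordinates. So finitely many tests of the same order can be assumed to use the same spaces.

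\begin{lem}\label{lem:test}
Let $r\ge1$ and $\theta>2^{-r}$. If $n$ is a power of two, then every $\varphi$ as above has a consistency test of order $r$ and strength $c_{r,\theta}n^{-\theta}$. The number of colors depends only on $r$.
\end{lem}

\begin{proof}
\textit{Step 1: Order one.}
Let $y\in\{-1,0,1\}^n$ have independent coordinates with probabilities $\frac14,\frac12,\frac14$. Put $e_l=\E|y(1)+\dots+y(l)|$. For $l<n$,
\[
e_{l+1}-e_l=\tfrac12\Pb\big(y(1)+\dots+y(l)=0\big)=\tfrac12\tbinom{2l}l4^{-l}\ge\frac1{4\sqrt n}.
\]
With a color $v(y)\in\{\pm1\}$, let
\[
G=\tfrac12\big((-1)^{u(x)}\,y(\varphi(x))\,v(y)-e_n/n\big).
\]
Let $m_j$ be the mean of $(-1)^u$ on fiber $j$. If $\dft(u)=0$, take for $v$ the sign of $\sum_jm_jy(j)$, with $v=1$ at zero. Then (i) holds by symmetry among the fibers.

In general, put $n(\lambda)=\#\{j:|m_j|>\lambda\}$. Symmetry and the triangle inequality give $\E|\sum_jm_jy(j)|\le\int_0^1e_{n(\lambda)}\,\rd\lambda$. Also $\int_0^1(n-n(\lambda))\,\rd\lambda=2n\dft(u)$. Hence (ii) holds with $\delta=1/(4\sqrt n)$.

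\textit{Step 2: A code.}
Suppose that tests of order $r$ and strength $cn^{-\theta}$ are available. Fix a power of two $D\ge2$, and let $h$ be the power of two with $h^D\le\sqrt n<(2h)^D$. Let $\F$ be the field with $Dh$ elements, and put $Z=\F^D$. Let $Z_0\subseteq Z$ be the $D$-th power of an $h$-element subset of $\F$.

Every function $Z_0\to\F_2$ extends to a function $Z\to\F_2$ that sums to zero on each affine line. To see this, interpolate by a polynomial of total degree at most $D(h-1)<|\F|-1$. Such a polynomial sums to zero on lines. Then apply an $\F_2$-linear projection of $\F$ onto $\F_2$.

For $p\in Z_0$, let $\pi_p(z)=p+\gamma(z-p)$, where $\gamma$ generates $\F^*$. The orbits of $\pi_p$ are $\{p\}$ and the lines through $p$ with $p$ removed. They all have odd size. An extension as above therefore sums, on every orbit of $\pi_p$, to its value at $p$.

\textit{Step 3: From order $r$ to order $r+1$.}
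Put $n_1=n/h^D$, and write $\varphi(x)=(\beta(x),p(x))\in[n_1]\times Z_0$. The new test has variables $(x,z,y_1,\dots,y_r)$, with $z$ uniform on $Z$. The pair $(x,z)$ carries two bits $a(x,z)$ and $b(x,z)$. Let $G$ be the average of the following two payoffs.

The \emph{column payoff} applies, for each fixed $z$, the test of order $r$ for the map $\beta$ to the function $a(\cdot,z)$.

The \emph{row payoff} checks, for each fixed $x$, the equations
\begin{equation}\label{eqn:coboundary}
a(x,z)+u(x)=b(x,z)+b(x,\pi_{p(x)}(z)),\qquad z\in Z.
\end{equation}
It uses the test of order $r$ on $Z\times\{0,1\}$, with fibers indexed by $Z$. The point $(z,0)$ lies in fiber $z$ and has value $b(x,z)$. The point $(z,1)$ lies in fiber $\pi_{p(x)}(z)$ and has value $a(x,z)+u(x)+b(x,z)$. The defect of this function is half the fraction of violated equations. The variable $z$ stores the colors for both $(z,0)$ and $(z,1)$, and the row payoff averages over the two.

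The auxiliary colors of the column test are also indexed by $z$, and those of the row test by $x$. Each of them still omits at least one of the $r+2$ variables, so the new test has order $r+1$. Its number of colors depends only on $r$.

To check (i), let $u=A\circ\varphi$. Let $a(x,\cdot)$ be an extension of $A(\beta(x),\cdot)$ from Step 2, chosen to depend only on $\beta(x)$. Then the columns have defect zero. Moreover, $a(x,\cdot)+u(x)$ sums to zero on every orbit of $\pi_{p(x)}$, so \eqref{eqn:coboundary} has a solution $b$. Property (i) of the two smaller tests now gives (i).

To check (ii), let $\kappa_1$ be the fraction of pairs $(x,z)$ violating \eqref{eqn:coboundary}. Choose $a_0:[n_1]\times Z\to\F_2$ minimizing $\kappa_2=\Pb(a(x,z)\ne a_0(\beta(x),z))$. If $\delta$ is the smaller of the two strengths, then $\E G\le-\delta(\kappa_1+\kappa_2)/4$.

Let $A_z(\beta,p)$ be the sum of $a_0(\beta,\cdot)$ over the $\pi_p$-orbit of $z$. Suppose that, for a given $x$, the $\pi_{p(x)}$-orbit of $z$ contains no violation of \eqref{eqn:coboundary} and no disagreement between $a$ and $a_0$. Summing \eqref{eqn:coboundary} over the orbit gives $u(x)=A_z(\varphi(x))$. Therefore
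\[
\dft(u)\le\Pb_{x,z}\big(u(x)\ne A_z(\varphi(x))\big)\le|\F|(\kappa_1+\kappa_2).
\]
The new test thus has strength $\delta/(4|\F|)$. Both $|Z|$ and $n_1$ are powers of two bounded by $D^D\sqrt n$, and $|\F|\le Dn^{1/(2D)}$. So the strength is at least $c'n^{-\theta/2-1/(2D)}$. Since $D$ can be arbitrarily large, the induction is complete.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:sampling}]
Let $n$ be the power of two in $[4N,8N)$. Apply Lemma~\ref{lem:test} to $X=[n]\times\F_2$ and $\varphi(j,\omega)=j$, obtaining a test $G$ of strength $\delta$. Let the label space be the disjoint union of $X,Y_1,\dots,Y_r$, each with mass $1/(r+1)$. Take $k=r+1$. If the labels are $x=(j,\omega)\in X$, $y_1\in Y_1,\dots,y_r\in Y_r$, in this order, put
\[
J=\tfrac12\big(G+\delta\,\mathbf 1\{u(x)=\omega\}\big),
\]
where the bit $u$ is part of the color of the first vertex. Otherwise put $J=0$. The first case has probability $\lambda=(r+1)^{-r-1}$.

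Under a local rule, once the variables $\eta$ are fixed, $u$ and $c$ are functions of the kind allowed in the test. Since $\Pb(u(x)=\omega)\le\frac12+\dft(u)$, property (ii) gives $\val(J)\le\lambda\delta/4$.

In the sample, let $A(j)$ be the bit of the first sampled label in fiber $j$, or $0$ if there is none. Use $u=A\circ\varphi$ and the colors given by (i). Condition on the first $k$ labels lying in $X,Y_1,\dots,Y_r$. Then $y$ is independent of $(x,A)$, so $G$ has mean zero. Moreover, $u(x)=\omega$ with probability at least $1-N/n\ge3/4$. Hence $\E\val_N(J)\ge3\lambda\delta/8$, and
\[
\eps_{r,r+1,q_r}(N)\ge\lambda\delta/8\ge c_{r,\theta}N^{-\theta}\qquad\text{for every }\theta>2^{-r},
\]
where $q_r$ depends only on $r$. This proves $\theta_r\le2^{-r}$ and completes \eqref{eqn:exponents}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aldous} D.~Aldous, \emph{Representations for partially exchangeable arrays of random variables}, J. Multivariate Anal. 11 (1981).
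\bibitem{AFKK} N.~Alon, W.~Fernandez de la Vega, R.~Kannan and M.~Karpinski, \emph{Random sampling and approximation of MAX-CSPs}, J. Comput. System Sci. 67 (2003).
\bibitem{AAV} A.~Asadi, E.~Abbe and S.~Verd\'u, \emph{Chaining mutual information and tightening generalization bounds}, NeurIPS 2018.
\bibitem{Austin} T.~Austin, \emph{On exchangeable random variables and the statistics of large graphs and hypergraphs}, Probab. Surv. 5 (2008).
\bibitem{BW} X.~Bei and W.~Wu, \emph{The optimizer's windfall: bounding hindsight gain under random restrictions}, arXiv:2611.03468.
\bibitem{BK} I.~Bender and R.~Krauthgamer, \emph{Optimal sample complexity for Max-Cut}, arXiv:2611.03205.
\bibitem{BCCFM} M.~Bernasconi, M.~Castiglioni, A.~Celli, G.~Farina and G.~Malavolta, \emph{A subsampling theorem for constraint satisfaction problems with large arity}, arXiv:2608.00203.
\bibitem{BCLSV} C.~Borgs, J.~Chayes, L.~Lov\'asz, V.~S\'os and K.~Vesztergombi, \emph{Convergent sequences of dense graphs I}, Adv. Math. 219 (2008).
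\bibitem{BH} F.~Brand\~ao and A.~Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Comm. Math. Phys. 353 (2017).
\bibitem{CP} J.~Cabrera-Nyst and D.~Poyato, \emph{Mean field limit of non-exchangeable interacting diffusions on co-evolutionary networks}, arXiv:2606.21556.
\bibitem{CDJS} P.~Cardaliaguet, S.~Daudin, J.~Jackson and P.~Souganidis, \emph{An algebraic convergence rate for the optimal control of McKean--Vlasov dynamics}, SIAM J. Control Optim. 61 (2023).
\bibitem{CCMT} A.~Chakrabarti, G.~Cormode, A.~McGregor and J.~Thaler, \emph{Annotations in data streams}, ACM Trans. Algorithms 11 (2014).
\bibitem{CTY} G.~Cormode, J.~Thaler and K.~Yi, \emph{Verifying computations with streaming interactive proofs}, Proc. VLDB Endow. 5 (2011).
\bibitem{DDJ} S.~Daudin, F.~Delarue and J.~Jackson, \emph{On the optimal rate for the convergence problem in mean field control}, J. Funct. Anal. 287 (2024).
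\bibitem{Djete} M.~F.~Djete, \emph{A non-exchangeable mean field control problem with controlled interactions}, preprint, 2025.
\bibitem{DTV} P.~Dodos, K.~Tyros and P.~Valettas, \emph{Decompositions of finite high-dimensional random arrays}, arXiv:2102.11102.
\bibitem{FN} E.~Fischer and I.~Newman, \emph{Testing versus estimation of graph properties}, SIAM J. Comput. 37 (2007).
\bibitem{FZ} N.~Fournier and D.~Zhou, \emph{Mean-field theory via dissociated arrays for particle systems interacting through noisy weights}, arXiv:2606.12135.
\bibitem{GKS} L.~Gishboliner, N.~Kushnir and A.~Shapira, \emph{Testing versus estimation of graph properties, revisited}, Random Structures Algorithms 65 (2024).
\bibitem{GuoKS} A.~Guo, S.~Kopparty and M.~Sudan, \emph{New affine-invariant codes from lifting}, ITCS 2013.
\bibitem{He} S.~He, \emph{Testing MAX-CUT in the adjacency matrix model: tight non-adaptive bounds and a cubic adaptive lower bound}, arXiv:2611.00682.
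\bibitem{JKKO} F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus, \emph{A characterization of testable hypergraph properties}, FOCS 2017.
\bibitem{Kallenberg} O.~Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.
\bibitem{KM} M.~Karpinski and R.~Mark\'o, \emph{Explicit bounds for nondeterministically testable hypergraph parameters}, arXiv:1509.03046.
\bibitem{Lacker} D.~Lacker, \emph{Limit theory for controlled McKean--Vlasov dynamics}, SIAM J. Control Optim. 55 (2017).
\bibitem{LV} L.~Lov\'asz and K.~Vesztergombi, \emph{Non-deterministic graph property testing}, Combin. Probab. Comput. 22 (2013).
\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff and N.~Nisan, \emph{Algebraic methods for interactive proof systems}, J. ACM 39 (1992).
\bibitem{MS} C.~Mathieu and W.~Schudy, \emph{Yet another algorithm for dense Max Cut: go greedy}, SODA 2008.
\bibitem{MSu} J.~K.~Miller and B.~Su, \emph{Optimal graphon control of collective dynamics}, arXiv:2610.31975.
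\bibitem{Montanari} A.~Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. 19 (2008).
\bibitem{Munoz} S.~Munoz, \emph{The optimal rate of convergence in mean field control via recoupled shadow flows}, arXiv:2607.11062.
\bibitem{RT} P.~Raghavendra and N.~Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, SODA 2012.
\bibitem{Zhou} D.~Zhou, \emph{Non-exchangeable mean-field theory for adaptive weights: propagation of dissociatedness and graphon sampling lemma}, arXiv:2506.13587.
\end{thebibliography}

\end{document}
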